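# Balanced labellings and tower tableaux for all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coşkun and Taşkın proved that the balanced labellings of the Rothe diagram of a permutation correspond to the semistandard tableaux produced by sliding on tower diagrams. We extend this theorem to every element of every Coxeter group. The main step is a hook theorem: one rank condition per inversion characterizes chains in weak order. As consequences, every weak order interval arises from one of Viard's valued digraphs, and the balanced labelling formula for Schubert polynomials extends to types B and C.

## 1. Introduction

### Previous results

A labelling is *balanced* if the label of each cell has a prescribed rank among the labels in its hook. Edelman and Greene [EG] showed that balanced staircase tableaux encode the reduced words of the longest permutation. Fomin, Greene, Reiner and Shimozono [FGRS] treated all permutations and obtained a formula for Schubert polynomials; see [AF] for a recent variant. Coşkun and Taşkın [CT, Theorem 3.8] proved that sorting the columns gives a bijection from balanced labellings to semistandard tower tableaux.

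The strongest results I know beyond the symmetric group are the following.

- Yoo and Yun [YY] treat affine permutations and set-valued labellings. Viard [V1] gives hook descriptions of weak order in types $A$, $B$ and $\widetilde A$, case by case, and suggests an extension to all Coxeter groups. Gao, Gao and Gao [GGG] treat shifted shapes using type $B$.
- Viard [V2] attaches lattices containing weak order to arbitrary Coxeter groups. Such a containment corresponds to the easy direction of Theorem 1 below. As far as I know, the converse was left open.
- Kraśkiewicz [K] and Denoncourt [De] characterize reduced words in Weyl groups and Coxeter groups, respectively. They impose a separate condition on each dependent triple of roots, rather than one condition per hook.
- Barkley and Speyer [BS] prove that root poset ideals of finite crystallographic type and of rank three untwisted affine type are *clean*: their biclosed subsets are cut out by hyperplanes. For finite Weyl groups and orders refining the root poset, Theorem 1 can be deduced from this, and their methods also apply in untwisted affine type. They conjecture that the orders their method needs exist for all root systems. Cleanliness of the full positive system in rank three was recently proved in [BDH].

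Our proof does not use cleanliness. It borrows the peeling idea of [V1] and the strategy, used in [BS], of reducing to three dimensions.

### Definitions and results

Let $(W,S)$ be a Coxeter system with $S$ finite. Use the standard geometric representation $V$, with form $\langle\ ,\ \rangle$, unit roots $\Phi$ and positive roots $\Phi^+$. The inversion set of $w$ is
$$N(w)=\{\alpha\in\Phi^+ : w^{-1}\alpha\in-\Phi^+\}.$$

A *flat* is the set of positive roots in a plane spanned by two roots. It is linearly ordered by angle, up to reversal, and has two *ends*. Its other roots are *interior*.

Fix $w\in W$. A total order $\prec$ on $N(w)$ is *admissible* if, in every flat, the ends that lie in $N(w)$ precede the interior roots that lie in $N(w)$. Any order by increasing height is admissible.

For $\beta\in N(w)$, let $a(\beta)$ be the number of flats in which $\beta$ is interior. In each such flat, and on each side of $\beta$, take the root closest to $\beta$ among those that lie in $N(w)$ and precede $\beta$, if there is one. These roots form the *hook* $H(\beta)$.

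A labelling $T:N(w)\to\mathbb Z_{>0}$ is **balanced** if, for every $\beta$, the label $T(\beta)$ is the $(a(\beta)+1)$-st smallest label on $H(\beta)\cup\{\beta\}$, counted with multiplicity.

For example, in the finite types $A$, $D$, $E$,
$$H(\beta)=\{\alpha\in N(w):\beta-\alpha\in\Phi^+\},\qquad a(\beta)=\operatorname{ht}(\beta)-1 .$$
For the longest permutation these are the hooks of [EG].

**Theorem 1.** *Let $W$ be any Coxeter group, $w\in W$, and $\prec$ any admissible order. A labelling $T$ of $N(w)$ is balanced if and only if every level set $\{\beta:T(\beta)\le j\}$ is an inversion set.*

*In particular, being balanced does not depend on $\prec$, and the balanced labellings using each of $1,\dots,\ell(w)$ once correspond bijectively to the reduced words of $w$.*

In Section 5 we define columns, towers and sliding for any ordering of $S$.

**Theorem 2.** *For every element $w$ of every Coxeter group, there is an explicit bijection between the balanced labellings of $N(w)$ and the semistandard tower tableaux of $w$. It sends the multiset of labels in each column to the multiset of labels in the corresponding tower. For symmetric groups it is the bijection of Coşkun and Taşkın.*

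The main new result is Theorem 1, which has no finiteness, crystallographic or rank restriction. Theorem 2 follows from it, as do Corollary 7 on valued digraphs and Theorem 9 on Schubert polynomials of types B and C.

## 2. Standard facts

Write $\le$ for right weak order. We use the following facts; see [BB], [D1], [D2] and [D3, Lemma 4.1].

**(F1)** We have $|N(u)|=\ell(u)$, and $u\le w$ if and only if $N(u)\subseteq N(w)$. If lengths add, then $N(uv)=N(u)\sqcup uN(v)$.

If a linear functional $h$ is positive on the simple roots, then $h\circ u^{-1}$ is negative on $N(u)$ and positive on $\Phi^+\setminus N(u)$. We call it a *chamber functional* of $u$. These form a nonempty open subset of $V^*$.

**(F2)** A flat $X$ is the positive system of a dihedral reflection subgroup whose simple roots are the ends $\alpha,\alpha'$ of $X$. Thus $\langle\alpha,\alpha'\rangle\le0$, and $s_\alpha$ permutes $X\setminus\{\alpha\}$. Each interior root is $x\alpha+x'\alpha'$ with $x,x'\ge1$, which is why height orders are admissible. If $|X|=m<\infty$, the form is positive definite on the plane of $X$, and consecutive roots make the angle $\pi/m$.

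**(F3)** A finite set of positive roots is an inversion set if and only if it meets every flat in an initial or final segment.

By (F3), each flat in which $\beta\in N(w)$ is interior has an end in $N(w)$. Distinct flats through $\beta$ meet only in $\beta$. Hence $a(\beta)\le|H(\beta)|<\infty$.

## 3. Proof of the hook theorem

### A peeling lemma

For the moment, allow arbitrary sets $H(\beta)\subseteq N(w)$ and integers $0\le a(\beta)\le|H(\beta)|$. Assume only that, in some total order $\prec$, all elements of $H(\beta)$ precede $\beta$. Call $A\subseteq N(w)$ *balanced* if
$$|A\cap H(\beta)|\ge a(\beta)\ \text{ for }\beta\in A,\qquad |A\cap H(\beta)|\le a(\beta)\ \text{ for }\beta\in N(w)\setminus A .$$
The rank condition on $T$ at $\beta$ says that
$$\#\{\gamma\in H(\beta):T(\gamma)<T(\beta)\}\le a(\beta)\le\#\{\gamma\in H(\beta):T(\gamma)\le T(\beta)\}.$$
So $T$ is balanced if and only if all its level sets are balanced.

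For $u\le w$, call $t\in N(w)\setminus N(u)$ *tight for $u$* if $|N(u)\cap H(t)|=a(t)$.

**Lemma 3.** *Suppose that, for every $u\le w$:*

*(a) $N(u)$ is balanced;*

*(b) if $t$ is tight for $u$, then either $N(u)\cup\{t\}$ is an inversion set, or $t\in H(\tau)$ for some $\tau$ tight for $u$.*

*Then the balanced sets are exactly the sets $N(u)$ with $u\le w$.*

*Proof.* Let $A$ be balanced, and choose $u$ maximal with $N(u)\subseteq A$. Suppose $A\ne N(u)$. The least element $\beta$ of $A\setminus N(u)$ satisfies
$$|N(u)\cap H(\beta)|=|A\cap H(\beta)|\ge a(\beta),$$
so it is tight by (a).

Let $t$ be the greatest tight element of $A\setminus N(u)$. By maximality of $u$ and (b), we have $t\in H(\tau)$ for some tight $\tau$. Then $|A\cap H(\tau)|\ge a(\tau)+1$, so $\tau\in A$. Since $\tau\succ t$, this is a contradiction. ∎

### Verifying the hypotheses

Return to the hooks of Section 1. Let $u\le w$, and let $\beta\in N(w)$ be interior in a flat $X$.

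If $\beta\in N(u)$, then one whole side of $\beta$ in $X$ lies in $N(u)$, including the end on that side. So $X$ contributes at least one element to $N(u)\cap H(\beta)$. If $\beta\notin N(u)$, then at most one side meets $N(u)$, so $X$ contributes at most one element. This proves (a). It also gives the following criterion.

> A root $t\in N(w)\setminus N(u)$ is tight if and only if every flat in which $t$ is interior contains an element of $H(t)\cap N(u)$.

Now fix $u\le w$ and a root $t$ tight for $u$. Call a flat through $t$ *occupied* if it meets $N(u)$, and *vacant* otherwise. By the criterion, $t$ is an end of every vacant flat.

The *gap* of an occupied flat $X$ consists of the roots strictly between $t$ and the segment $N(u)\cap X$. Let $G$ be the union of all gaps. By (F3), $G\subseteq N(w)$.

Every root of $G$ follows $t$ in $\prec$. If $t$ is an end of the flat in question, this is admissibility. If $t$ is interior, the closest root preceding $t$ on the occupied side lies in $N(u)$, hence beyond the gap.

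Let $U\subseteq V$ be a three-dimensional subspace containing $t$. Put $\Psi=\Phi\cap U$ and $\Psi^+=\Phi^+\cap U$. For $q\in U^*$, put $N_q=\{\alpha\in\Psi^+:q(\alpha)<0\}$. Call $q$ *good* if it vanishes on $t$, vanishes on no other root of $\Psi^+$, and satisfies
$$N(u)\cap U\subseteq N_q\subseteq N(w).$$
On an occupied flat in $U$, a good $q$ is negative exactly on the occupied side of $t$. That side consists of the gap and the roots in $N(u)$. On a vacant flat $X\subseteq U$, it has constant sign on $X\setminus\{t\}$.

**Proposition 4.** *There is a good $q$ such that $N_q\setminus N(u)$ is empty or has its least element in $G$.*

We prove this in Section 4.

**Lemma 5.** *The hooks of Section 1 satisfy hypothesis (b).*

*Proof.* If $G$ is empty, then $N(u)\cup\{t\}$ is an inversion set by (F3). Otherwise let $\tau$ be the least element of $G$, and let $X_0$ be the flat through $t$ and $\tau$.

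The root $\tau$ is interior in $X_0$. All other roots of the gap of $X_0$ follow $\tau$, while $t$ and the end on the occupied side precede $\tau$. So the two roots of $H(\tau)\cap X_0$ are $t$ and an element of $N(u)$.

Let $Y\neq X_0$ be another flat in which $\tau$ is interior. Apply Proposition 4 to $U=\operatorname{span}(X_0\cup Y)$. Since $q(\tau)<0$, the least element of $N_q\setminus N(u)$ is $\tau$.

Some end $y$ of $Y$ has $q(y)<0$, and then the whole side of $\tau$ containing $y$ lies in $N_q$. In particular $y\in N(w)$, so $y\prec\tau$. Hence $H(\tau)$ has an element on that side. This element lies in $N_q$ and precedes $\tau$, so it lies in $N(u)$.

By the criterion, $\tau$ is tight, and we saw that $t\in H(\tau)$. ∎

Lemmas 3 and 5 prove Theorem 1, once Proposition 4 is established.

## 4. The three-dimensional argument

We first exclude one configuration in finite root systems. This is the only place where a classification is used.

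**Lemma 6.** *A finite root system of rank three has no positive roots $t,b,c,d$, with $t,b,c$ linearly independent, such that:*

1. *each of $\{t,c\}$, $\{t,d\}$, $\{b,c\}$ is the pair of ends of a flat;*
2. *$b$ is an end of the flat $X$ through $t$ and $b$, and $\langle t,b\rangle<0$;*
3. *$c+\mu d=\lambda b+\nu t$ for some $\lambda,\mu,\nu>0$.*

*Proof.* Suppose such roots exist. Then $|X|\ge3$, and $c,d$ are distinct roots outside $X$. In a reducible system only one positive root lies outside such a flat. So the type is $A_3$, $B_3$ or $H_3$.

*Case 1: $t$ is an end of $X$.* The pairwise angles of $t,b,c$ have the form $\pi-\pi/m$, so these roots are a simple system of a rank three subsystem. The subsystem is proper, since $d$ has coordinates of both signs in this basis. It is not $A_1^3$, since $\langle t,b\rangle<0$.

The only other proper rank three subsystems are $A_3$ and $B_2\times A_1$ in $B_3$. In both, a simple system contains two orthogonal roots spanning a flat with four elements. The ends of such a flat are not orthogonal. This contradicts the fact that any two of $t,b,c$ are the ends of their flat.

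*Case 2: $t$ is interior in $X$.* Put $m=|X|\le5$. The angle between $t$ and $b$ is $j\pi/m$ with $m/2<j\le m-2$. Hence $m=5$, $j=3$, and the type is $H_3$.

Let $\varphi=(1+\sqrt5)/2$. Realize $H_3$ as the vectors $\pm e_i$ together with the cyclic shifts of $\frac12(\pm1,\pm\varphi,\pm\varphi^{-1})$. By symmetry we may assume
$$t=e_3,\qquad b=\tfrac12(1,\varphi,-\varphi^{-1}).$$
By condition 1, the third coordinates of $c$ and $d$ lie in $\{0,-\frac12,-\frac\varphi2\}$. So each of $c,d$ is one of
$$\pm e_1,\quad \pm e_2,\quad \tfrac12(\pm\varphi,\pm\varphi^{-1},-1),\quad \tfrac12(\pm\varphi^{-1},\pm1,-\varphi).$$
For $i=1,2$, every vector $x\ne e_i$ in this list satisfies $x_i\le\varphi|x_3|$.

Rewrite condition 3 as $b=\lambda'c+\mu'd-\nu't$ with $\lambda',\mu',\nu'>0$. The third coordinate gives $\lambda'|c_3|+\mu'|d_3|<1/(2\varphi)$. If neither $c$ nor $d$ equals $e_i$, it follows that $b_i<\frac12$. But $b_1,b_2\ge\frac12$. Therefore $\{c,d\}=\{e_1,e_2\}$, and $\langle b,c\rangle>0$. This contradicts condition 1. ∎

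### Proof of Proposition 4

**Step 1: choice of $q$.** A saturated chain from $u$ to $w$ has a step $x<xs$ with $x\alpha_s=t$. Let $q(\alpha)$ be the sum of the coefficients of $x^{-1}\alpha$ at the simple roots other than $\alpha_s$. Its restriction to $U$ is good, with $N_q=N(x)\cap U$. So good functionals exist.

Choose a good $q$ with $|N_q|$ minimal. Suppose, for a contradiction, that $N_q\setminus N(u)$ has a least element $c\notin G$.

The flat $Z$ through $t$ and $c$ is then vacant. Hence $Z\setminus\{t\}\subseteq N_q\setminus N(u)$, and $Z$ is finite. By admissibility and the minimality of $c$, the ends of $Z$ are $t$ and $c$.

Let $E=\{g\in U^*:g(t)=0\}$, a two-dimensional space. Choose a chamber functional $p$ of $u$ such that
$$f=\bigl(p-p(t)\langle t,\cdot\rangle\bigr)\big|_U=\tfrac12(p+p\circ s_t)\big|_U\in E$$
is linearly independent of $q$. This is possible because $p\mapsto f$ is a linear surjection $V^*\to E$ and chamber functionals form an open set. Note that $p(t)>0$ and $p(c)>0$.

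**Step 2: boundary flats.** Call a flat $X\subseteq U$ through $t$ a *boundary* if there are $g,q'\in E$ such that:

- $g$ and $q'$ have the same signs as $q$ on $\Psi^+\setminus X$;
- $g$ vanishes on $X$, and $q'$ has the opposite signs to $q$ on $X\setminus\{t\}$.

We need two observations.

**(A)** *If $X$ is a vacant boundary, then $q>0$ on $X\setminus\{t\}$. In particular, $Z$ is not a boundary.*

Otherwise $q'$ would be good with $|N_{q'}|<|N_q|$.

**(B)** *If $X$ is an occupied boundary and $b$ is its end in $N(u)$, then $b$ and $c$ are the ends of a flat.*

Here $g(b)=0$ and $g(c)<0$. Suppose $b$ is interior in the flat through $b$ and $c$. Then $b=\kappa y+\kappa'c$ for a positive root $y$ and $\kappa,\kappa'>0$. This gives $p(y)<0$ and $g(y)>0$. So $y\in N(u)\setminus N_q$, which is impossible. Thus $b$ is an end.

Let $y$ now be the other end. If $y\ne c$, then $c=\kappa b+\kappa'y$ with $\kappa,\kappa'>0$. This gives $g(y)<0$ and $p(y)>0$, so $y\in N_q\setminus N(u)$. By admissibility $y\prec c$, contradicting the choice of $c$. This proves (B).

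**Step 3: an occupied boundary.** The functional $p\circ s_t$ is a chamber functional of $s_tu$. So $f$, like $q$, is positive on all but finitely many roots of $\Psi^+$. If $X\subseteq U$ is vacant, then $s_t$ permutes $X\setminus\{t\}$, so $f>0$ there. In particular $f(c)>0>q(c)$.

Move along the segment $q_\theta=(1-\theta)q+\theta f$. All but finitely many roots of $\Psi^+$ stay positive throughout. So there is a first $\theta_0\in(0,1)$ at which $q_\theta$ vanishes on a positive root other than $t$.

Since $q_{\theta_0}\ne0$, the positive roots in its kernel form a flat $X$ through $t$. This flat is a boundary: take $g=q_{\theta_0}$ and $q'=q_\theta$ with $\theta$ slightly larger. Moreover, $f$ and $q$ have opposite signs on $X\setminus\{t\}$.

If $X$ were vacant, both would be positive there, by (A). So $X$ is occupied. Let $b$ be its end in $N(u)$. Then $q(b)<0$, so
$$0<f(b)=p(b)-p(t)\langle t,b\rangle .$$
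As $p(b)<0<p(t)$, we get $\langle t,b\rangle<0$. Together with (B), this shows that $t,b,c$ is a basis of $U$, contained in $N(w)$, with pairwise nonpositive inner products.

**Step 4: $\Psi$ is a finite root system.** The plane $P$ of $Z$ is positive definite, and $D=\langle s_t,s_c\rangle$ is a finite group. Let $z$ be the component of $b$ orthogonal to $P$. The inverse of the Gram matrix of $t,c$ has nonnegative entries. Hence $z=b+\kappa t+\kappa'c$ with $\kappa,\kappa'\ge0$.

Define $\zeta\in U^*$ by $\zeta(P)=0$ and $\zeta(z)=1$. For any functional $h$, the average of the $D$-translates of $h$ restricts to $h(z)\zeta$ on $U$. If $h$ is a chamber functional, so is each translate. The average is then positive on all but finitely many positive roots.

A chamber functional of the identity is positive on $z$, and a chamber functional of $w$ is negative on $z$. So both $\zeta$ and $-\zeta$ are positive on all but finitely many roots of $\Psi^+$. Therefore $\Psi$ is finite.

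The reflections in $\Psi$ thus generate a finite group on $U$, which preserves some Euclidean inner product $(\ ,\ )$. Comparing reflection formulas gives $\langle\alpha,\cdot\rangle=(\alpha,\cdot)/(\alpha,\alpha)$ on $U$ for $\alpha\in\Psi$. By symmetry, the two forms are positive multiples of each other on each irreducible component. So $\langle\ ,\ \rangle$ is positive definite on $U$, and $\Psi$ is a finite root system of rank three.

**Step 5: the second boundary.** Each flat of $\Psi$ through $t$ determines the line of functionals in $E$ vanishing on it. There are finitely many such lines, and at least two. The open sector containing $q$ is bounded by rays belonging to two distinct flats. Both flats are boundaries, and one is $X$. Call the other $X'$.

If $X'$ is occupied, let $\varepsilon$ be its end in $N(u)$. If $X'$ is vacant, let $d$ be its end other than $t$, and put $\varepsilon=-d$. In either case $p(\varepsilon)<0$ and $q(\varepsilon)<0$, using (A) in the vacant case.

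The sector is $\{g\in E:g(b)<0,\ g(\varepsilon)<0\}$. The root $c$ is negative on the sector. It is also negative on both bounding rays, because $Z\ne X,X'$. Hence
$$c=\lambda b+\mu\varepsilon+\nu t\qquad\text{with }\lambda,\mu>0 .$$
Applying $p$ shows that $\nu>0$.

If $X'$ is occupied, then (B) gives $\langle c,\varepsilon\rangle\le0$. Pairing the displayed equation with $c$ gives $1=\langle c,c\rangle\le0$, which is absurd. If $X'$ is vacant, then $t,b,c,d$ contradict Lemma 6. This proves Proposition 4, and with it Theorem 1. ∎

### Valued digraphs

Draw arcs from each $\beta\in N(w)$ to the elements of $H(\beta)$, and give $\beta$ the value $a(\beta)$. This is a simple acyclic valued digraph in the sense of Viard. By [V1, Proposition 3.1], its initial sections are exactly our balanced sets. Every weak order interval is isomorphic to a lower interval, so we obtain the following.

**Corollary 7.** *Every interval in the weak order of a Coxeter group is the lattice of initial sections of a simple acyclic valued digraph. In particular, so is the weak order of every finite Coxeter group.*

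The upper bound $w$ is used in the proof. We do not claim that one digraph describes the whole weak order of an infinite group.

## 5. Towers and sliding

Order $S=\{s_1,\dots,s_n\}$, and put $W_k=\langle s_k,\dots,s_n\rangle$, with $W_{n+1}$ trivial. Let $R_k$ be the set of minimal length representatives of $W_{k+1}\backslash W_k$. Each $u\in W$ factors uniquely as
$$u=\eta_n\cdots\eta_1,\qquad\eta_k\in R_k,$$
and lengths add.

The $k$-th *column* $C_k$ consists of the positive roots whose support has least index $k$. The $k$-th *tower* of $u$ is $N(\eta_k)\subseteq C_k$. The *tower diagram* $\mathcal T(u)$ is the union of the towers, and it determines $u$. Since $W_{k+1}$ preserves $C_k$, fact (F1) gives
$$|N(u)\cap C_k|=\ell(\eta_k)=|\mathcal T(u)\cap C_k|.\tag{1}$$

To *slide* $s\in S$ into $\mathcal T(u)$, start at $k=1$. By Deodhar's lemma [GP, Lemma 2.1.2], exactly one of the following holds.

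- $\eta_ks\in R_k$ is longer than $\eta_k$. Add the cell $\eta_k\alpha_s$ to tower $k$ and stop.
- $\eta_ks\in R_k$ is shorter than $\eta_k$. The slide fails.
- $\eta_ks=s'\eta_k$ with $s'\in\{s_{k+1},\dots,s_n\}$. Continue with $s'$ at tower $k+1$.

This is the usual procedure for updating the parabolic normal form; compare [dC]. The slide succeeds exactly when $us>u$, and then it produces $\mathcal T(us)$.

A *semistandard tower tableau* of $w$ is a labelling of $\mathcal T(w)$ obtained by sliding a reduced word of $w$ into the empty diagram and giving the successive new cells weakly increasing positive labels.

**Proof of Theorem 2.** By a *multichain* we mean a sequence $1=u_0\le u_1\le\cdots$ that is eventually equal to $w$. By Theorem 1, the rule $\{T\le j\}=N(u_j)$ is a bijection between balanced labellings and multichains.

The rule $\{P\le j\}=\mathcal T(u_j)$ is a bijection between semistandard tower tableaux $P$ and multichains. Indeed, given $P$, let $u_j$ be the product of the letters with labels at most $j$. Conversely, refine a multichain to a maximal chain and slide the resulting word.

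Compose these two bijections. Applying (1) to each $u_j$ shows that column $k$ of $T$ and tower $k$ of $P$ carry the same multiset of labels. The assertion about symmetric groups is proved in Section 6. ∎

If every $R_k$ is a chain in weak order, the cells of each tower are added in a fixed order. The bijection then simply sorts each column. This happens in types $A$ and $B$, with the generators ordered along the diagram and the 4-bond last.

## 6. Recovering the theorem of Coşkun and Taşkın

Let $W$ be a symmetric group with $s_i=(i,i+1)$. Identify $N(u)$ with the set of pairs $(p,r)$ such that $p<r$ and $r$ occurs before $p$ in $u$. Then $N(u)\cap C_p$ is column $p$ of the Rothe diagram.

**The balanced labellings agree.** In [FGRS, CT], the hook of $(p,r)\in N(w)$ has an arm and a leg.

- The arm consists of the pairs $(q,r)$ with $p<q<r$ and $q$ after $r$ in $w$. Call these $q$ *arm values*.
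- The leg consists of the pairs $(p,q)$ with $q>p$ and $q$ between $r$ and $p$ in $w$.

The number $a$ is the length of the arm. These hooks differ from ours. They point right and down in the Rothe diagram, so Lemma 3 applies once we check (a) and (b).

Let $u\le w$. If $(p,r)\in N(u)$, each arm value $q$ gives at least one hook cell, $(q,r)$ or $(p,q)$, in $N(u)$. If $(p,r)\notin N(u)$, a leg cell $(p,q)$ in $N(u)$ must have $q<r$, since otherwise $(r,q)\in N(u)\setminus N(w)$. So in this case the number of hook cells in $N(u)$ is $a$ minus the number of arm values between $p$ and $r$ in $u$. This proves (a).

For (b), let $(p,r)$ be tight, with $p$ and $r$ not adjacent in $u$.

Suppose all entries between them are smaller than $p$, and let $q$ be the entry just before $r$. Then $(q,r)\in N(w)$ is tight and has $(p,r)$ in its arm.

Otherwise, let $q$ be the first entry after $p$ that exceeds $p$. Then $q$ occurs before $r$ in $w$. This follows from tightness if $q<r$, and from $u\le w$ if $q>r$. So $(p,q)\in N(w)$ is tight and has $(p,r)$ in its leg.

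Thus the balanced labellings of [FGRS, CT] are also exactly those whose level sets are inversion sets.

**The tableaux agree.** A tower of height $h$ has $\eta_k=s_k\cdots s_{k+h-1}$. A letter $i$ is added if $i=k+h$ and fails if $i=k+h-1$. It continues as $i+1$ if $k\le i<k+h-1$, and as $i$ if $i>k+h$. These are the sliding rules of [CT]. Their *corner with flight number $i$* is the cell $\mathcal T(w)\setminus\mathcal T(ws_i)$, where $i$ is a descent of $w$. It is the top cell of tower $w(i+1)$.

In [CT], a tableau is semistandard if it can be emptied by repeatedly removing, among the corners carrying the largest label of the tableau, the one of least flight number. Reversing these removals shows that such a tableau is semistandard in our sense.

Conversely, take one of our nonempty tableaux. Let $u$ be the last term below $w$ in its multichain, and put $v=u^{-1}w$. Tower $w(j)$ contains the largest label exactly when $v(i)>v(j)$ for some $i<j$. So the rule of [CT] selects the first descent $i$ of $v$. Since $u\le ws_i$, removing that corner leaves one of our tableaux, and induction applies.

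Both bijections sort the columns, so they coincide. This completes the proof of Theorem 2.

## 7. Schubert polynomials of types B and C

Let $W$ be the group of signed permutations of $1,\dots,n$, with generators $s_0,\dots,s_{n-1}$. Up to scaling, the simple roots are $e_1$ and $e_{i+1}-e_i$, and the positive roots are $e_i$ and $e_j\pm e_i$ for $i<j$.

In the nilCoxeter algebra with generators $\partial_i$, put
$$A_k(x)=(1+x\partial_{n-1})\cdots(1+x\partial_k),\qquad C(z)=A_0(z)\,(1+z\partial_0)\cdots(1+z\partial_{n-1}).$$
The Billey–Haiman Schubert polynomial $\mathfrak C_w(z;x)$ is the coefficient of $\partial_w$ in
$$C(z_1)C(z_2)\cdots\ A_1(x_1)A_2(x_2)\cdots A_{n-1}(x_{n-1});\tag{2}$$
see [BH, FK]. The type B polynomial is $2^{-s(w)}\mathfrak C_w$, where $s(w)$ counts the roots $e_i$ in $N(w)$.

Label $N(w)$ from the alphabet
$$1'<1<2'<2<\cdots<\bar1<\bar2<\cdots .$$
Give $k'$ and $k$ the weight $z_k$, and give $\bar k$ the weight $x_k$. Put $T=\infty$ outside $N(w)$.

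The *owner* of the root $e_i$ is $i$. For $\beta=e_j\pm e_i$ with $i<j$, put $\beta^*=e_j\mp e_i$. The owner of $\beta$ is $j$ in the following two cases, and $i$ otherwise:

- $T(\beta)$ is unmarked and $T(\beta)\le T(\beta^*)$;
- $T(\beta)$ is primed or barred and $T(\beta)\ge T(\beta^*)$.

Call $T$ *strict* if roots with the same owner have distinct labels. Call $T$ *flagged* if $T(\beta)=\bar k$ implies $w^{-1}\beta=e_i-e_j$ for some $k\le i<j$.

**Theorem 9.** *For every signed permutation $w$,*
$$\mathfrak C_w(z;x)=\sum_T\ \prod_{\beta\in N(w)}\operatorname{wt}T(\beta),$$
*where $T$ runs over the strict, flagged, balanced labellings of $N(w)$.*

*Proof.* By Theorem 1, balanced labellings correspond to length-additive factorizations of $w$ with one factor $v_l$ for each letter $l$. Formula (2) counts the factorizations satisfying three conditions: unmarked factors have a strictly increasing word; primed and barred factors have a strictly decreasing word; and $v_{\bar k}\in\langle s_k,\dots,s_{n-1}\rangle$.

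Call the largest index occurring in a root its *top index*. Apply (1) with the generators ordered $s_{n-1},\dots,s_0$. The columns are then the sets of positive roots with a given top index. An element has a strictly increasing word exactly when each of its towers has at most one cell. So $v$ has such a word if and only if the roots of $N(v)$ have distinct top indices.

Consider the step $u'=uv_l$. The roots labelled $l$ form the set $uN(v_l)=-u'N(v_l^{-1})$. For any $y\in W$ and $i<j$, we have $|y^{-1}(j)|>|y^{-1}(i)|$ exactly when $N(y)$ contains both or neither of $e_j\pm e_i$.

Let $\beta$ have label $l$ and owner $o$. If $l$ is unmarked, it follows that the top index of $u^{-1}\beta$ is $|u^{-1}(o)|$. If $l$ is primed or barred, the top index of $u'^{-1}\beta$ is $|u'^{-1}(o)|$. So strictness says that $v_l$ has an increasing word in the first case, and that $v_l^{-1}$ has one in the second. These are the first two conditions.

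Finally, put $y_k=v_{\bar k}v_{\overline{k+1}}\cdots$. The third condition holds for all $k$ if and only if $y_k\in\langle s_k,\dots,s_{n-1}\rangle$ for all $k$. Equivalently,
$$N(y_k^{-1})\subseteq\{e_j-e_i:k\le i<j\}\quad\text{for all }k.$$
Since $N(y_k^{-1})=-w^{-1}\{\beta\in N(w):T(\beta)\ge\bar k\}$, this is the flag condition. ∎

By Theorem 2, the sum can also be indexed by the corresponding tower tableaux. Setting $x=0$ gives the Stanley symmetric functions of types B and C, a description suggested in [V1]. For an ordinary permutation and $z=0$, owners are columns and the flags are row indices. This recovers the formula for $\mathfrak S_w$ in [FGRS], on which the tower formula of [CT] is based.
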